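\documentclass[11pt,letterpaper]{scrartcl}

\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\mk}{mark}

\title{A Quasi-Polynomial Approximation Scheme for General Cost-Distance Steiner Trees in Planar, Minor-Free and Routing Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A cost-distance Steiner tree minimizes the cost of its edges plus a weighted sum of root-sink delays. In the general problem, which is the one that arises in timing-constrained chip routing, the cost and the delay of an edge are unrelated. The best known approximation factor is $\mathcal O(\log|T|)$ for $|T|$ sinks, even in planar graphs with unit weights. In arbitrary graphs a constant factor is impossible under a standard complexity assumption.

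We give a deterministic $(1+\eps)$-approximation algorithm for planar graphs, for all graphs excluding a fixed minor, and for multi-layer routing graphs whose vias are not much more expensive or slower than the adjacent wires. It runs in quasi-polynomial time if the sink weights or the edge delays are quasi-polynomially bounded. In the same graphs, and without any bound on the numbers, we compute length-constrained Steiner trees with approximation factor $1+\eps$ and length slack $1+\eps$ in quasi-polynomial time. For that problem, too, no constant factor was known in planar graphs.

The main step is a splitting theorem. At a negligible loss, every solution can be cut into two parts that interact through only polylogarithmically many vertices, along a balanced separator from a quasi-polynomial list. The separator consists of shortest paths for different mixtures of cost and delay.
\end{abstract}

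\section{Introduction}

A tree that distributes a signal on a chip or in a communication network should be cheap to build and should reach its critical sinks early. These two goals are measured in different ways. A thick wire in a congested area of a chip is fast but expensive, while a thin wire in an empty area is slow but nearly free. Cost-distance Steiner trees model this situation.

An instance of the \textsc{Cost-Distance Steiner Tree Problem} consists of a connected undirected graph $G=(V,E)$, possibly with parallel edges, \textbf{costs} $c\colon E\to\mathbb Z_{\ge0}$, \textbf{delays} $\ell\colon E\to\mathbb Z_{\ge0}$, a root $r\in V$, sinks $T\subseteq V$, and \textbf{weights} $w\colon T\to\mathbb Z_{\ge 0}$. We look for a Steiner tree $A$ for $T\cup\{r\}$ in $G$ that minimizes
\begin{equation}\label{eq:objective}
  c(A)+\sum_{t\in T}w(t)\,\ell(A_{[r,t]}).
\end{equation}
Here $A_{[r,t]}$ is the $r$-$t$-path in $A$, and the cost or delay of a subgraph is the sum over its edges. The two summands are the \textbf{connection cost} and the \textbf{delay cost}, and $\OPT$ denotes the minimum of \eqref{eq:objective}. The problem is called \textbf{uniform} if $c=\ell$. Throughout, $n\ge2$ is the input size, so that $|V|,|E|\le n$ and $c(E)\le 2^n$. Logarithms are binary.

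Meyerson, Munagala and Plotkin \cite{MMP} introduced the problem, which is also known as non-uniform single-sink buy-at-bulk network design. They gave a randomized $\mathcal O(\log|T|)$-approximation algorithm, which was derandomized in \cite{CKN}. Chuzhoy, Gupta, Naor and Sinha \cite{CGNS} excluded a factor $o(\log\log|T|)$ unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\mathcal O(\log\log\log n)})$. In timing-constrained global routing the problem has to be solved in a grid graph with several layers, with congestion prices as costs and Lagrange multipliers as weights \cite{HMRSTV,HP}.

Recent progress has concerned the uniform case. Khazraei and Held \cite{KH} obtained the factor $2.39$, Foos, Held and Spitzley \cite{FHS} improved it to $2.05$, and Perner \cite{Perner} reached $2.041$. With a single metric, geometric or topological structure is also known to help. There are approximation schemes for Steiner trees in planar and in minor-free graphs \cite{BKM,CA}, and quasi-polynomial schemes for Euclidean buy-at-bulk problems with polynomial total demand \cite{CCGJLZ}. Minor-free metrics embed into graphs of polylogarithmic treewidth with expected distortion $1+\eps$ \cite{CLPP}. These tools preserve one metric and give no control over a second one.

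A closely related problem with two metrics is the \textit{length-constrained Steiner tree problem}. It asks for a cheapest Steiner tree in which all root-sink delays are at most a given bound. An algorithm has \textit{length slack} $\beta$ if it may exceed this bound by the factor $\beta$. Marathe et al.\ \cite{Marathe} achieved a logarithmic factor with logarithmic slack. For planar graphs, Hershkowitz and Huang \cite{HH} obtained the factor $\mathcal O(\log^{1+\eps}n)$ with slack $1+\eps$ in polynomial time. Polylogarithmic factors for directed and multicommodity versions in planar graphs followed in \cite{CJ,HHJK}. To our knowledge, no constant factor was known for planar cost-distance or length-constrained Steiner trees, even if quasi-polynomial time and constant length slack are allowed.

\subsection{Our contribution}

We give approximation schemes for both problems. They apply to the following graphs.

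\begin{definition}\label{def:layered}
Let $h,\kappa\in\mathbb N$. We call $(G,c,\ell)$ an \textbf{$(h,\kappa)$-routing graph} if it comes with a partition of $V$ into \textbf{stacks} such that
\begin{enumerate}
\item every stack has at most $\kappa$ vertices and is the vertex set of a tree in $G$, whose edges are called its \textbf{vias},
\item contracting all stacks yields a graph $H$ without a $K_h$-minor, and
\item $c(f)\le\kappa\, c(e)$ and $\ell(f)\le\kappa\,\ell(e)$ whenever $f$ is a via of a stack and $e$ has exactly one end in this stack.
\end{enumerate}
\end{definition}

For $\kappa=1$ these are exactly the $K_h$-minor-free graphs with arbitrary costs and delays. In particular, all planar instances are covered with $h=5$. A global routing grid is a $(5,\kappa)$-routing graph if it has at most $\kappa$ layers and its vias satisfy the third condition. Some condition on the vias is needed. If unwanted vias and wires can be made prohibitively expensive, then any graph can be drawn on two layers, and the Steiner tree problem in general graphs is APX-hard \cite{CC}.

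We treat $h$ as a constant. The \textbf{spread} of a nonnegative function is the ratio of its largest to its smallest positive value, or $1$ if it has no positive value.

\begin{theorem}\label{thm:main}
For $0<\eps<1$, the \textsc{Cost-Distance Steiner Tree Problem} in $(h,\kappa)$-routing graphs can be approximated deterministically within a factor $1+\eps$ in time
\[
2^{(\kappa\log(n\Delta)/\eps)^{\mathcal O(1)}},
\]
where $\Delta$ is the smaller of the spreads of $w$ and $\ell$.
\end{theorem}

This is a quasi-polynomial time approximation scheme if $\kappa$ and $\log\Delta$ are polylogarithmic in $n$. The costs are unrestricted, and zero weights and delays are allowed. Parallel edges can represent a separate choice of cable types for every connection. Joining the root to arbitrary vertices of a minor-free graph increases $h$ by at most one, so variants with facility opening costs are included as well.

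\begin{theorem}\label{thm:length}
Let $0<\eps<1$ and $b>0$. Suppose that an $(h,\kappa)$-routing graph contains a Steiner tree $A^*$ for $T\cup\{r\}$ with $\ell(A^*_{[r,t]})\le b$ for all $t\in T$. Then we can compute, in time $2^{(\kappa\log n/\eps)^{\mathcal O(1)}}$, a Steiner tree $A$ with $c(A)\le(1+\eps)c(A^*)$ and $\ell(A_{[r,t]})\le(1+\eps)b$ for all $t\in T$.
\end{theorem}

Both theorems follow from a result in which each sink has its own penalty for being reached late. We assume that penalties can be evaluated in polynomial time.

\begin{theorem}\label{thm:penalty}
Let $0<\eps<1$, let $(G,c,\ell)$ be an $(h,\kappa)$-routing graph with delays in $\{1,\dots,\Lambda\}$, and let $g_t\colon\mathbb Q_{\ge0}\to\mathbb Q_{\ge0}\cup\{\infty\}$ be nondecreasing for each $t\in T$. In time $2^{(\kappa\log(n\Lambda)/\eps)^{\mathcal O(1)}}$ we can deterministically compute a Steiner tree $A$ for $T\cup\{r\}$ such that, for every Steiner tree $A^*$ for $T\cup\{r\}$,
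\begin{equation}\label{eq:penalty}
c(A)+\sum_{t\in T}g_t\!\left(\frac{\ell(A_{[r,t]})}{1+\eps}\right)
\le(1+\eps)\,c(A^*)+\sum_{t\in T}g_t\big(\ell(A^*_{[r,t]})\big).
\end{equation}
\end{theorem}

Our algorithm guesses a balanced separator and recurses, as in the scheme of Adamaszek and Wiese \cite{AW}. The idea of building the separator from shortest paths to a small sample of the optimum solution comes from the work of Pilipczuk, van Leeuwen and Wiese \cite{PLW} on planar packing and covering. Shortest paths for a mixture of cost and delay appear in \cite{Marathe,MMP}, and they serve as separators in \cite{HH,CJ,HHJK}. Our marks play the role of Arora's portals \cite{Arora}.

The difficulty with two metrics is that a solution may cross a separator path very often, and we must collect these crossings at a few vertices. To this end the path has to be cheap enough to buy and fast enough for every signal that crosses it. No single mixture of cost and delay guarantees both. We therefore cut the optimum solution into cheap pieces and give every vertex a \emph{level}, which measures its delay within its piece. A separator path switches to a faster mixture whenever it meets a sampled vertex of a lower level. The pieces for which it is still too slow then have a small total cost, and we can afford to pay for them twice. All other crossings are rerouted, and each detour is charged to the delay within the same piece. Thus the errors do not accumulate along a root-sink path.

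Section~\ref{sec:separator} provides a separator lemma for minor-free graphs. In Section~\ref{sec:splitting} we prove the splitting theorem. Section~\ref{sec:algorithm} describes the algorithm. Theorem~\ref{thm:penalty} is proved in Section~\ref{sec:proof-penalty}, and Theorems~\ref{thm:main} and~\ref{thm:length} are proved in Section~\ref{sec:proof-main}. Section~\ref{sec:conclusion} lists the questions that remain open.

\section{Separators from Spanning Forests}\label{sec:separator}

A path in a rooted forest is \textbf{vertical} if one of its ends is an ancestor of the other. A single vertex is a vertical path. We show that, once a few vertices have been removed from a minor-free graph, every spanning forest with $s$ roots contains a balanced separator made of about $\sqrt s$ vertical paths. This is related to the path separators of \cite{Thorup,AG}, but the forest need not consist of shortest paths.

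We use two published theorems. An \emph{apex graph} is a graph that becomes planar by deleting one vertex. The \emph{torso} of a bag in a tree decomposition is the subgraph induced by the bag, in which the intersection with each neighboring bag is completed to a clique.

\begin{theorem}[Grohe \cite{Grohe}]\label{thm:grohe}
For every $h$ there are a number $\alpha_0$ and an apex graph $H_0$ such that every $K_h$-minor-free graph has a tree decomposition in which each torso becomes $H_0$-minor-free by deleting at most $\alpha_0$ vertices.
\end{theorem}

Grohe shows that, after the deletion, every ball of radius $\rho$ in every minor of the torso has treewidth at most $\lambda\rho$, where $\lambda=\lambda(h)$. So we may take for $H_0$ the $(\lambda+2)\times(\lambda+2)$-grid with an additional universal vertex.

Let $\Gamma_k$ be the $k\times k$-grid in which all inner faces are triangulated by parallel diagonals and one corner of degree two is joined to all boundary vertices.

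\begin{theorem}[Fomin, Golovach and Thilikos \cite{FGT}]\label{thm:fgt}
For every apex graph $H_0$ there is a number $\beta_0$ such that every connected $H_0$-minor-free graph of treewidth at least $\beta_0k$ can be contracted to $\Gamma_k$.
\end{theorem}

We need a standard consequence. Suppose that a connected $H_0$-minor-free graph is covered by $s$ balls of integer radius $\rho\ge1$. The same then holds for each of its contractions. In $\Gamma_k$ with $k>2\rho+2$ there are $(k-2\rho-2)^2$ vertices at distance more than $\rho$ from the boundary, and a ball of radius $\rho$ contains at most $(2\rho+1)^2$ of them. Hence
\begin{equation}\label{eq:tw}
\text{such a graph has treewidth }\mathcal O(\rho\sqrt s).
\end{equation}

\begin{lemma}\label{lem:separator}
For every $h$ there is an $\alpha\in\mathbb N$ with the following property. Let $H$ be a $K_h$-minor-free graph with at most $n$ vertices and with nonnegative vertex weights of sum $\omega$. Then there is a set $W\subseteq V(H)$ with $|W|\le\alpha$ such that the following holds. If $H'$ is a component of $H-W$ of weight more than $\omega/2$, and $\Phi$ is a rooted spanning forest of $H'$ with at most $s$ roots, then there are at most $\alpha\sqrt s\log n$ vertical paths in $\Phi$ whose removal leaves only components of $H'$ of weight at most $\omega/2$.
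\end{lemma}

\begin{proof}
Every tree with nonnegative node weights has a \emph{centroid}, i.e.\ a node such that each branch at this node carries at most half of the weight. Take the decomposition from Theorem~\ref{thm:grohe}, and assign the weight of each vertex to one node whose bag contains it. Let $U$ be the bag of a centroid. Then every component of $H-U$ has weight at most $\omega/2$. Let $W\subseteq U$ be the set of at most $\alpha_0$ vertices to be deleted from the torso of $U$.

Let $H'$ and $\Phi$ be as in the statement. Because of its weight, $H'$ meets $U$. Let $\Theta$ be the subgraph of the torso induced by $U\cap V(H')$. It is $H_0$-minor-free. The neighbors of any component of $H-U$ form a clique in the torso. Therefore,
\begin{equation}\label{eq:trace}
\text{every connected subgraph of $H'$ meets $U$ in a set that is empty or connected in $\Theta$.}
\end{equation}
In particular, $\Theta$ is connected.

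We partition the vertices of $\Phi$ into \emph{heavy paths} \cite{ST} by joining every non-leaf to a child with the largest number of descendants. These paths are vertical, and every path to a root meets at most $1+\log n$ of them. So every path in $\Phi$ meets at most $\rho:=\lceil4\log n\rceil$ of them. By \eqref{eq:trace} we can contract in $\Theta$ each nonempty set $V(P)\cap U$, where $P$ is a heavy path. Call the result $\Theta'$. Again by \eqref{eq:trace}, two vertices of $\Theta$ in the same tree of $\Phi$ have images at distance at most $\rho$ in $\Theta'$. Thus $\Theta'$ is covered by $s$ balls of radius $\rho$. By \eqref{eq:tw} it has a tree decomposition with bags of size at most $\alpha\sqrt s\log n$, for a suitable $\alpha=\alpha(h)\ge\alpha_0$.

Assign each vertex of $\Theta$ to a node of this decomposition whose bag contains its image. For each component $D$ of $H'-U$, the neighbors of $D$ in $H'$ form a clique in $\Theta$, so some bag contains all their images. Assign all vertices of $D$ to the node of such a bag. Choose a centroid for the resulting node weights, and remove from $H'$ the heavy paths that correspond to the elements of its bag.

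For a remaining vertex of $\Theta$, all bags containing its image lie in one branch at the centroid. This branch is the same for any two remaining vertices that are adjacent in $\Theta$. A component $D$ with a remaining neighbor is assigned to the branch of that neighbor. Consequently, a remaining component of $H'$ that meets $U$ is assigned entirely to one branch, and its weight is at most $\omega/2$. A remaining component that misses $U$ lies in a component of $H-U$ and satisfies the same bound.
\end{proof}

\section{Splitting a Solution}\label{sec:splitting}

In this section, $(G,c,\ell)$ is an $(h,\kappa)$-routing graph with delays in $\{1,\dots,\Lambda\}$, and $0<\delta<1$. With $\alpha$ from Lemma~\ref{lem:separator} we set
\begin{align*}
L&:=\lceil\log(n\Lambda)\rceil+1, &
s&:=\lceil24\alpha L^3/\delta\rceil^2, &
z&:=2\alpha L^2\sqrt s,\\
m&:=\kappa s+z\lceil1+64\kappa^2/\delta\rceil, &
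q&:=\lceil8(4\kappa^2z+m^2)/\delta\rceil, &
p&:=2(q+\alpha\kappa)+m.
\end{align*}
All these numbers are $\mathcal O(\kappa^4L^{12}\delta^{-5})$.

For $F_1,F_2\subseteq E$ and a set $Y\subseteq V$ of \textbf{ports}, let $J(F_1,F_2,Y)$ be the graph that arises from disjoint copies of $(V,F_1)$ and $(V,F_2)$ by identifying the two copies of each port. We write $v^i$ for the copy of $v$ on side $i\in\{1,2\}$. A walk in this graph can change sides only at ports.

\begin{theorem}[Splitting theorem]\label{thm:split}
Given $S\subseteq V$ with $|S|\ge2$, we can compute in time $(nL)^{\mathcal O(p)}$ a family $\mathcal P(S)$ of partitions $S=S_1\,\dot\cup\,S_2$ with $|S_1|,|S_2|\le\frac23|S|$ that has the following property. For every rooted forest $O$ in $G$ with $S\subseteq V(O)$ there are $(S_1,S_2)\in\mathcal P(S)$, sets $F_1,F_2\subseteq E$, and a set $Y$ of at most $p$ ports such that
\begin{enumerate}
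\item[(a)] $c(F_1)+c(F_2)\le(1+\delta)\,c(O)$, and
\item[(b)] for $i\in\{1,2\}$ and every $t\in S_i$, the graph $J(F_1,F_2,Y)$ contains a walk of delay at most $(1+\delta)\,\ell(O_{[t,r_t]})$ from $t^i$ to a copy of $r_t$, where $r_t$ is the root of the tree of $O$ that contains $t$.
\end{enumerate}
\end{theorem}

The rest of this section proves this theorem.

\subsection{The family of separators}

Let $\pi\colon V\to V(H)$ be the contraction of the stacks. We keep parallel edges in $H$, so the edges of $H$ are the edges of $G$ between different stacks. For $\gamma>0$ and $j\in\{0,\dots,L\}$ consider the edge lengths
\[
\mu_j(e):=\frac{c(e)}{\gamma}+\frac{\ell(e)}{2^j}\qquad(e\in E).
\]
When comparing paths, we break ties by adding $2^k$ times an infinitesimal to the length of the $k$-th edge. Then different edge sets have different lengths.

Given $\gamma$ and a set $W\subseteq V(H)$, a \textbf{$j$-path} is a $\mu_j$-shortest path in $H-W$. We regard the index $j$ as part of the $j$-path. A $j$-path is determined by its ends and its index, and its subpaths are $j$-paths.

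The \textbf{lift} $\hat Q$ of a path $Q$ in $H$ is the tree in $G$ with vertex set $\pi^{-1}(V(Q))$ that consists of the edges of $Q$ and the vias of all stacks on $Q$. If $Q$ has at least one edge, we can charge the at most $\kappa-1$ vias of each stack to an incident edge of $Q$. Definition~\ref{def:layered} then gives
\begin{equation}\label{eq:lift}
\mu_j(\hat Q)\le\big(1+2\kappa(\kappa-1)\big)\mu_j(Q)\le2\kappa^2\mu_j(Q).
\end{equation}

To compute $\mathcal P(S)$ we enumerate all choices of
\begin{itemize}
\item a number $\gamma\in\{2^k/q:k=0,\dots,n\}$,
\item sets $W,R\subseteq V(H)$ with $|W|\le\alpha$ and $|R|\le s$, and
\item a set $\mathcal Q$ of at most $z$ paths, each of which is a $j$-path for some $j$.
\end{itemize}
There are $(nL)^{\mathcal O(p)}$ choices. For each of them let
\begin{equation}\label{eq:Z}
Z:=\pi^{-1}\Big(W\cup R\cup\bigcup_{Q\in\mathcal Q}V(Q)\Big).
\end{equation}
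We discard the choice if a component of $G-Z$ contains more than half of $S$. Otherwise we regard the components of $G-Z$ and the single vertices of $Z$ as items. Each item contains at most half of $S$. If some item contains at least a third of $S$, let $V_1$ be this item. If not, add items to $V_1$ until it contains at least a third of $S$. Put $V_2:=V\setminus V_1$. In both cases the sets $S_i:=S\cap V_i$ have size at most $\frac23|S|$, and we add $(S_1,S_2)$ to $\mathcal P(S)$.

It remains to find a good choice for a given forest $O$. From here on, the constructions belong to the analysis only.

\subsection{Pieces and levels}

Let $C:=c(O)$ and $C':=\max\{C,1\}$. Choose $\gamma$ from the list above with $C'/q\le\gamma<2C'/q$. Give each vertex $x$ of $H$ the weight $|S\cap\pi^{-1}(x)|$, and let $W$ be the set from Lemma~\ref{lem:separator}.

For a vertex $v$ of $O$ that is not a root, let $e_v$ be the edge to its parent. For $K\subseteq V(O)$ let $c_K$ be the sum of $c(e_v)$ over the non-root vertices $v\in K$. We traverse $O$ bottom-up. Whenever the set $K$ consisting of the current vertex and its remaining descendants has $c_K>\gamma$, we add the current vertex to a set $X$ and remove $K$. This happens at most $C/\gamma\le q$ times. Finally we add $V(O)\cap\pi^{-1}(W)$ to $X$. Then $|X|\le q+\alpha\kappa$.

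The vertex sets of the components of $O-X$ are called \textbf{pieces}. Every piece $K$ satisfies $c_K\le\gamma$, and $\pi(K)$ lies in one component of $H-W$. The \textbf{top} of $K$ is its vertex closest to the root. The \textbf{exit} of $K$ is the top if this is a root of $O$. Otherwise it is the parent of the top, which belongs to $X$.

For $v\in K$, the \textbf{leg} of $v$ is the path in $O$ from $v$ to the exit of $K$. Let $\lambda(v)$ be its delay. The \textbf{level} $j(v)$ is the smallest integer $j\ge0$ with $\lambda(v)\le2^j$. Note that $j(v)\le L-1$. The path from $v$ to the top of $K$ has cost at most $\gamma$ and delay at most $2^{j(v)}$. Hence
\begin{equation}\label{eq:totop}
\text{the $\mu_{j(v)}$-distance in $H-W$ from $\pi(v)$ to the image of the top of $K$ is at most $2$.}
\end{equation}

\begin{definition}
A piece $K$ \textbf{obstructs} a $j$-path $Q$ if there is a vertex $v\in K$ with $\pi(v)\in V(Q)$ and $j(v)<j$.
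\end{definition}

Informally, $Q$ may be too slow to reroute the signal at $v$. An $L$-path is obstructed by every piece whose image meets it. We first choose a small sample of pieces that detects all heavily obstructed paths.

\begin{lemma}\label{lem:sample}
There is a set $\mathcal K$ of at most $s$ pieces with the following property. If a $j$-path is not obstructed by any piece in $\mathcal K$, then the sum of $c_K$ over all pieces $K$ that obstruct it is at most $3LC/s$.
\end{lemma}

\begin{proof}
Let $\theta:=3L/s<1$. Call a $j$-path \emph{bad} if this sum exceeds $\theta C$. Over all $j$ there are at most $(L+1)n^2<e^{3L}$ bad paths. The values $c_K$ of all pieces sum to at most $C$. By averaging, for every nonempty set of bad paths there is a piece that obstructs more than a $\theta$-fraction of them. We add such a piece to $\mathcal K$, discard the paths it obstructs, and repeat. Since $e^{3L}(1-\theta)^s\le1$, no bad path is left after $s$ steps.
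\end{proof}

\subsection{Choosing the separator}

We call a $j$-path $Q$ \textbf{good} if it is not obstructed by any piece in $\mathcal K$ and, in case $j<L$, it satisfies $\mu_j(\hat Q)\le4\kappa^2$. No length bound is required for $j=L$, because these paths will not be bought.

\begin{lemma}\label{lem:forest}
Every component $H'$ of $H-W$ has a rooted spanning forest $\Phi$ with a set $R$ of at most $s$ roots such that, for every vertical path $P$ in $\Phi$, the set $V(P)\setminus R$ is the union of the vertex sets of at most $L+1$ good paths.
\end{lemma}

\begin{proof}
Let $\mathcal K'$ consist of the pieces $K\in\mathcal K$ with $\pi(K)\subseteq V(H')$, and let $R$ be the set of the images of their tops. If $\mathcal K'$ is empty, let $R$ consist of an arbitrary vertex of $H'$. For $x\in V(H')$ let $Q_j(x)$ be the unique $\mu_j$-shortest path in $H'$ from $x$ to the set $R$. It is a $j$-path. If $x'$ lies on $Q_j(x)$, then $Q_j(x')$ is the part of $Q_j(x)$ that starts at $x'$.

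We grow sets $R=U_{-1}\subseteq U_0\subseteq\dots\subseteq U_L=V(H')$ in rounds $j=0,\dots,L$. For $j<L$, the \emph{starting points} of round $j$ are the vertices $\pi(v)$ for which $v$ lies in a piece of $\mathcal K'$ and $j(v)=j$. In round $L$, every vertex of $H'$ is a starting point. For each starting point $x\notin U_{j-1}$ we follow $Q_j(x)$ up to its first vertex in $U_{j-1}$. Every vertex $x'$ before that one is put into $U_j$, and its successor on the path becomes its parent. This parent is the second vertex of $Q_j(x')$, so it does not depend on $x$. It either lies in $U_{j-1}$, or it lies in $U_j$ and is closer to $R$ with respect to $\mu_j$. We therefore obtain a spanning forest $\Phi$ with root set $R$.

Let $P$ be a vertical path in $\Phi$. The rounds in which its vertices were added do not increase towards the root. So for each $j$, the vertices of $P$ in $U_j\setminus U_{j-1}$, if there are any, form a subpath $Q$. This is a subpath of $Q_j(x)$ for a starting point $x\notin U_{j-1}$ of round $j$. We show that the $j$-path $Q$ is good.

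If $v$ lies in a piece of $\mathcal K'$ and $j(v)<j$, then $\pi(v)\in U_{j-1}$, so $\pi(v)\notin V(Q)$. The images of the other pieces in $\mathcal K$ miss $H'$. Thus no piece in $\mathcal K$ obstructs $Q$. If $j<L$, then $\mu_j(Q_j(x))\le2$ by \eqref{eq:totop}, and $Q_j(x)$ has an edge because $x\notin R$. By \eqref{eq:lift}, the lift of $Q_j(x)$ has $\mu_j$-length at most $4\kappa^2$, and it contains $\hat Q$.
\end{proof}

If no component of $H-W$ has weight more than $|S|/2$, we put $R:=\emptyset$ and $\mathcal Q:=\emptyset$. Otherwise we apply Lemma~\ref{lem:forest} to the unique such component, and then Lemma~\ref{lem:separator} to the resulting forest. We obtain a set $R$ and a set $\mathcal Q$ of at most $(L+1)\alpha\sqrt s\log n\le z$ good paths. In both cases, deleting $W$, $R$ and the paths in $\mathcal Q$ from $H$ leaves components of weight at most $|S|/2$.

Define $Z$ by \eqref{eq:Z}. Every component of $G-Z$ is mapped by $\pi$ into one of these components. So our choice of $(\gamma,W,R,\mathcal Q)$ is not discarded. It defines partitions $V=V_1\,\dot\cup\,V_2$ and $(S_1,S_2)\in\mathcal P(S)$.

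\subsection{Rerouting at the separator}

A piece is \textbf{free} if it obstructs no path in $\mathcal Q$. We construct an edge set $E_0$ that will be bought on both sides. It has three parts.

\medskip\noindent\textbf{Part 1 (obstructing pieces).}
For every piece $K$ that is not free, $E_0$ contains all edges $e_v$ with $v\in K$. By Lemma~\ref{lem:sample}, these edges cost at most
\[
z\cdot\frac{3LC}{s}=\frac{6\alpha L^3}{\sqrt s}\,C\le\frac\delta4\,C .
\]

\noindent\textbf{Part 2 (lifts).}
For every $j$-path $Q\in\mathcal Q$ with $j<L$, the set $E_0$ contains the edges of $\hat Q$. As $Q$ is good, we have $c(\hat Q)\le4\kappa^2\gamma$ and $\ell(\hat Q)\le4\kappa^22^j$.

We place \textbf{marks} on each such tree $\hat Q$. Follow a closed walk that uses each of its edges twice, and mark its first vertex. Mark the current vertex whenever the delay since the last marking exceeds $\delta2^j/8$. This creates at most $1+64\kappa^2/\delta$ marks, and every vertex of $\hat Q$ is joined to a mark by a path in $\hat Q$ of delay at most $\delta2^j/8$. We also mark all vertices in $\pi^{-1}(R)$. In total there are at most $m$ marks.

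Let $u\in Z$ be a vertex of a free piece. Then $\pi(u)\notin W$. If $\pi(u)\in R$, then $u$ is a mark. Otherwise $\pi(u)$ lies on a $j$-path in $\mathcal Q$, and $j\le j(u)<L$ because the piece is free. In either case we can fix a mark $\mk(u)$ and a path in $(V,E_0)$ from $u$ to $\mk(u)$, called the \textbf{connector} of $u$, whose delay $\eta(u)$ satisfies
\begin{equation}\label{eq:connector}
\eta(u)\le\frac\delta8\,2^{j(u)}.
\end{equation}

\noindent\textbf{Part 3 (representatives).}
A \textbf{crossing} is a pair $(u,u')$ of vertices of $Z$ in the same free piece such that $u'$ lies on the leg of $u$. We allow $u=u'$. Its \emph{type} is $(\mk(u),\mk(u'))$, and its \emph{value} is
\[
\eta(u)+\ell(O_{[u,u']})+\eta(u').
\]
For each type that occurs we choose one crossing $(u,u')$ of minimum value and add the edges of $O_{[u,u']}$ to $E_0$. Each of these at most $m^2$ paths lies within a piece and costs at most $\gamma$. As a result,
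\begin{equation}\label{eq:representative}
\dist_{E_0}\big(\mk(u),\mk(u')\big)\le\eta(u)+\ell(O_{[u,u']})+\eta(u')\quad\text{for every crossing }(u,u').
\end{equation}
Here and below, $\dist_F$ denotes the distance with respect to $\ell$ in the graph $(V,F)$.

\medskip
Now we distribute the edges of $O$. An edge with an end in $V_i\setminus Z$ is put into a set $E_i$. This is well defined because no edge joins $V_1\setminus Z$ and $V_2\setminus Z$. Edges with both ends in $Z$ are put into $E_1$. We will use the following observation.
\begin{quote}
$(*)$ If no inner vertex of a path in $O$ belongs to $Z$, then all its edges lie in the same set $E_k$. If, in addition, the path starts in $V_i\setminus Z$, then we can take $k=i$.
\end{quote}
Let $F_i:=E_0\cup E_i$ for $i\in\{1,2\}$. Let $Y$ consist of the vertices in $X$, their parents in $O$, and all marks. Then $|Y|\le p$. We abbreviate $J:=J(F_1,F_2,Y)$.

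\begin{lemma}\label{lem:leg}
Let $K$ be a piece and $v\in K\cap V_i$. Then $J$ contains a walk of delay at most $(1+\delta)\lambda(v)$ from $v^i$ to a copy of the exit of $K$.
\end{lemma}

\begin{proof}
We may assume that the leg of $v$ has an edge, so $\lambda(v)\ge1$. If $K$ is not free, the leg lies in $E_0\subseteq F_i$. If the leg contains no vertex of $K\cap Z$, it lies in $E_i$ by $(*)$. In both cases we follow the leg on side $i$.

Otherwise let $u$ and $u'$ be the first and the last vertex of $K\cap Z$ on the leg. Then $(u,u')$ is a crossing. By $(*)$, the part of the leg from $v$ to $u$ lies in $E_i$ (it has no edge if $v\in Z$), and the part from $u'$ to the exit lies in some $E_k$. We walk on side $i$ from $v$ to $u$, along the connector to $\mk(u)$, and along a shortest path in $E_0$ to $\mk(u')$. This vertex is a port, so we may continue on side $k$. There we follow the connector of $u'$ backwards, and then the rest of the leg. By \eqref{eq:representative}, the delay of this walk is at most
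\[
\lambda(v)+2\eta(u)+2\eta(u').
\]
The legs of $u$ and $u'$ are contained in the leg of $v$, so $j(u),j(u')\le j(v)$. Moreover $2^{j(v)}\le2\lambda(v)$. Hence \eqref{eq:connector} gives $\eta(u),\eta(u')\le\delta\lambda(v)/4$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
By the choice of $q$ and $\gamma$,
\[
c(E_0)\le\frac\delta4\,C+(4\kappa^2z+m^2)\,\gamma\le\frac\delta2\,C'.
\]
If $C=0$, this implies $c(E_0)=0$ because costs are integers. So $c(E_0)\le\delta C/2$ in any case, and $c(F_1)+c(F_2)\le C+2c(E_0)\le(1+\delta)C$. This proves (a).

For (b), let $t\in S_i$. The path $O_{[t,r_t]}$ is a concatenation of legs and of edges $e_x$ with $x\in X$. Consecutive parts meet in a vertex of $X$ or in the parent of such a vertex, and hence in a port. Each edge $e_x$ has both ends in $Y$ and belongs to $F_1$ or $F_2$, so it is available in $J$. We replace each leg by the walk from Lemma~\ref{lem:leg}. Since the two copies of a port coincide, the parts fit together to a walk from $t^i$ to a copy of $r_t$. The delay of each part has grown by a factor of at most $1+\delta$.
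\end{proof}

\section{The \texorpdfstring{$(1+\eps)$}{(1+epsilon)}-approximation algorithm}\label{sec:algorithm}

Consider an instance as in Theorem~\ref{thm:penalty}, and set
\[
D:=\lceil\log_{4/3}n\rceil,\qquad N:=\lceil D/\eps\rceil,\qquad\delta:=\frac1{N+D},\qquad B:=(N+D)\,n\Lambda .
\]
Let $p$ and $\mathcal P(\cdot)$ be as in Theorem~\ref{thm:split} for this $\delta$. The recursion never changes the graph. It only divides the sinks and prescribes arrival times at the ports. To keep these times integral, we multiply all delays by an integer $\sigma$. The algorithm always works with $\sigma=N$. In the analysis, the solution we compare with starts at $\sigma=N+D$, and $\sigma$ drops by one in each level of the recursion. This pays for the detours.

\subsection{Subproblems and splits}

A \textbf{subproblem} $I=(S,g,a)$ consists of a set $S\subseteq V$ of sinks, a nondecreasing penalty $g_t\colon\{0,\dots,B\}\to\mathbb Q_{\ge0}\cup\{\infty\}$ for each $t\in S$, and \textbf{start times} $a\colon V\to\{0,\dots,B\}\cup\{\infty\}$. We put $g_t(\tau):=\infty$ for $B<\tau\le\infty$. For $F\subseteq E$ and $\sigma\in\mathbb N$, the \textbf{arrival time} at $v\in V$ and the total penalty are
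\[
\tau_\sigma(I,F,v):=\min_{u\in V}\big(a(u)+\sigma\dist_F(u,v)\big),
\qquad
\pen_\sigma(I,F):=\sum_{t\in S}g_t\big(\tau_\sigma(I,F,t)\big).
\]

\begin{lemma}\label{lem:base}
A set $F\subseteq E$ that minimizes $c(F)+\pen_N(I,F)$ can be computed in time $3^{|S|}(nB)^{\mathcal O(1)}$.
\end{lemma}

This is an application of the Dreyfus--Wagner algorithm, see Appendix~\ref{app:base}.

A \textbf{split} of $I$ is given by a partition $(S_1,S_2)\in\mathcal P(S)$, disjoint sets $Y_1,Y_2\subseteq V$ with $|Y_1|+|Y_2|\le p$, and labels $d\colon Y_1\cup Y_2\to\{0,\dots,B\}$. It defines two subproblems $I_1,I_2$. Side $i$ has to reach each $y\in Y_i$ by time $d(y)$, and the other side may start from $y$ at that time. Formally, $I_i$ has the sinks $S_i\cup Y_i$. A sink $t\in S_i$ keeps its penalty $g_t$, and a sink in $Y_i\setminus S_i$ gets penalty $0$. Then, for each $y\in Y_i$, the penalty is changed to $\infty$ at all times larger than $d(y)$. The start times of $I_i$ are
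\[
a_i(v):=\begin{cases}\min\{a(v),d(v)\}&\text{if }v\in Y_{3-i},\\ a(v)&\text{otherwise.}\end{cases}
\]

Algorithm~\ref{alg:main} tries all splits. The next lemma shows that the two sides cannot rely on each other in a cyclic way.

\begin{algorithm}[tb]
\textbf{Step 1 (few sinks):}

If $|S|\le12p$, return an optimum edge set computed by Lemma~\ref{lem:base}.

\medskip
\textbf{Step 2 (split and recurse):}

For every split of $I$, apply the algorithm to $I_1$ and $I_2$. Record the union of the two returned edge sets as a candidate.

\medskip
\textbf{Step 3 (select):}

Among the candidates and the set $E$, return a set $F$ that minimizes $c(F)+\pen_N(I,F)$.
\caption{Solving a subproblem $I=(S,g,a)$.}
\label{alg:main}
\end{algorithm}

\begin{lemma}\label{lem:merge}
For every split of $I$ and all $F_1,F_2\subseteq E$,
\[
\pen_N(I,F_1\cup F_2)\le\pen_N(I_1,F_1)+\pen_N(I_2,F_2).
\]
\end{lemma}

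\begin{proof}
Assume that the right-hand side is finite, and write $\tau(v):=\tau_N(I,F_1\cup F_2,v)$. We show $\tau(y)\le d(y)$ for all $y\in Y_1\cup Y_2$ by induction on $d(y)$. Let $y\in Y_i$. Its penalty in $I_i$ is finite, so there is a vertex $u$ with $a_i(u)+N\dist_{F_i}(u,y)\le d(y)$. It suffices to show $\tau(u)\le a_i(u)$. This is clear if $a_i(u)=a(u)$. Otherwise $u\in Y_{3-i}$ and $a_i(u)=d(u)$. Then $u\ne y$, and $d(u)<d(y)$ because delays are positive. So the induction hypothesis applies to $u$.

It follows that $\tau(u)\le a_i(u)$ for all $u\in V$ and both $i$. Therefore $\tau(t)\le\tau_N(I_i,F_i,t)$ for all $t\in S_i$. As $g_t$ is nondecreasing and is at most the penalty of $t$ in $I_i$, the lemma follows.
\end{proof}

Conversely, the splitting theorem provides a split that loses almost nothing.

\begin{lemma}\label{lem:goodsplit}
Let $|S|\ge2$, let $\sigma\in\{N,\dots,N+D-1\}$, and let $F^*\subseteq E$ satisfy $\pen_{\sigma+1}(I,F^*)<\infty$. Then there are a split of $I$ and sets $F_1,F_2\subseteq E$ with $c(F_1)+c(F_2)\le(1+\delta)c(F^*)$ and
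\[
\pen_\sigma(I_1,F_1)+\pen_\sigma(I_2,F_2)\le\pen_{\sigma+1}(I,F^*).
\]
\end{lemma}

\begin{proof}
Give each edge $e$ of $(V,F^*)$ the length $(\sigma+1)\ell(e)$. Add a source with an arc of length $a(u)$ to each vertex $u$ with $a(u)<\infty$. Deleting the source from a shortest-path tree yields a rooted forest $O$ with $E(O)\subseteq F^*$, $S\subseteq V(O)$, and
\[
\tau_{\sigma+1}(I,F^*,t)=a(r_t)+(\sigma+1)\,\ell(O_{[t,r_t]})\le B\qquad(t\in S).
\]
Apply Theorem~\ref{thm:split} to $O$. We get $(S_1,S_2)$, $F_1$, $F_2$ and $Y$, and the cost bound holds by (a). For each vertex $x$ of $J:=J(F_1,F_2,Y)$ define
\[
d(x):=\min\big\{a(u)+\sigma\dist_J(u^k,x):u\in V,\ k\in\{1,2\}\big\},
\]
where $\dist_J$ is the distance in $J$ with respect to $\ell$. Since $\sigma(1+\delta)\le\sigma+1$, property (b) gives
\begin{equation}\label{eq:labels}
d(t^i)\le\tau_{\sigma+1}(I,F^*,t)\le B\qquad(t\in S_i).
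\end{equation}
For each port $y$ with $d(y)<a(y)$ and $d(y)\le B$, fix a path that attains $d(y)$. It has at least one edge. Put $y$ into $Y_i$ if its last edge lies on side $i$. Together with the labels $d(y)$, this defines a split. We claim that
\begin{equation}\label{eq:claim}
\tau_\sigma(I_i,F_i,v)\le d(v^i)\quad\text{for all $v\in V$ with }d(v^i)\le B,
\end{equation}
and use induction on $d(v^i)$. If $d(v^i)=a(v)$ or $v\in Y_{3-i}$, then already $a_i(v)\le d(v^i)$. Otherwise $d(v^i)<a(v)$, and $v\notin Y$ or $v\in Y_i$. In both cases some path that attains $d(v^i)$ ends with an edge $e=\{u,v\}\in F_i$ on side $i$. Then $d(u^i)=d(v^i)-\sigma\ell(e)<d(v^i)$, and \eqref{eq:claim} for $u$ implies \eqref{eq:claim} for $v$.

By \eqref{eq:claim}, every $y\in Y_i$ is reached in $I_i$ by time $d(y)$, so the changes to the penalties have no effect. The lemma now follows from \eqref{eq:labels} and \eqref{eq:claim}.
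\end{proof}

\subsection{Proving Theorem~\ref{thm:penalty}}\label{sec:proof-penalty}

If $|S|>12p$, both subproblems of a split have at most $\frac23|S|+p\le\frac34|S|$ sinks. So the recursion has depth at most $D$.

\begin{lemma}\label{lem:induction}
Let $k\in\{0,\dots,D\}$ and $|S|\le(4/3)^k$. Then the set $F$ returned by Algorithm~\ref{alg:main} satisfies
\[
c(F)+\pen_N(I,F)\le(1+\delta)^kc(F^*)+\pen_{N+k}(I,F^*)\qquad\text{for all }F^*\subseteq E.
\]
\end{lemma}

\begin{proof}
We use induction on $k$. If $|S|\le12p$, then $F$ is optimal, and $\pen_N(I,F^*)\le\pen_{N+k}(I,F^*)$ gives the claim. Otherwise $k\ge1$, and we may assume that the right-hand side is finite. Take the split and the sets $F_1,F_2$ from Lemma~\ref{lem:goodsplit} for $\sigma=N+k-1$. Let $F_1',F_2'$ be the sets that the algorithm returns for $I_1,I_2$. By Step~3, Lemma~\ref{lem:merge} and the induction hypothesis,
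\begin{align*}
c(F)+\pen_N(I,F)
&\le\sum_{i=1}^2\big(c(F_i')+\pen_N(I_i,F_i')\big)\\
&\le\sum_{i=1}^2\big((1+\delta)^{k-1}c(F_i)+\pen_{N+k-1}(I_i,F_i)\big)\\
&\le(1+\delta)^kc(F^*)+\pen_{N+k}(I,F^*).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:penalty}]
Let $I$ be the subproblem with sinks $T$, penalties $\tau\mapsto g_t(\tau/(N+D))$, start time $0$ at $r$, and start time $\infty$ elsewhere. By the choice of $B$, every Steiner tree $A^*$ satisfies
\[
\pen_{N+D}(I,E(A^*))=\sum_{t\in T}g_t\big(\ell(A^*_{[r,t]})\big).
\]
Furthermore,
\[
(1+\delta)^D\le\frac1{1-\delta D}=\frac{N+D}{N}\le1+\eps .
\]
Let $F$ be the output of Algorithm~\ref{alg:main}. By Lemma~\ref{lem:induction} with $k=D$, the value $c(F)+\pen_N(I,F)$ is at most the right-hand side of \eqref{eq:penalty} for every $A^*$. If this value is infinite, we may return any Steiner tree. Otherwise $F$ connects all sinks to $r$, and we return a shortest-path tree $A$ from $r$ in $(V,F)$ with respect to $\ell$. Then $c(A)\le c(F)$ and
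\[
\sum_{t\in T}g_t\!\left(\frac{\ell(A_{[r,t]})}{1+\eps}\right)\le\sum_{t\in T}g_t\!\left(\frac{N\dist_F(r,t)}{N+D}\right)=\pen_N(I,F),
\]
which proves \eqref{eq:penalty}.

Every subproblem has $(nB)^{\mathcal O(p)}$ splits. The same bound holds for the time to list them and for the time of Step~1. So the total running time is $(nB)^{\mathcal O(pD)}$. As $D=\mathcal O(L)$ and $1/\delta=\mathcal O(L/\eps)$, we have $p=\mathcal O(\kappa^4L^{17}\eps^{-5})$. With $\log(nB)=\mathcal O(L/\eps)$ the running time is $2^{\mathcal O(\kappa^4L^{19}\eps^{-6})}$, where $L=\mathcal O(\log(n\Lambda))$.
\end{proof}

\subsection{Proving Theorem~\ref{thm:main} and Theorem~\ref{thm:length}}\label{sec:proof-main}

It remains to round the delays. We assume $\eps\le\frac12$ and prove both theorems with $1+\mathcal O(\eps)$ in place of $1+\eps$, which suffices. For a unit $\nu>0$ and a cap $\Lambda\in\mathbb N$ let
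\[
\ell'(e):=\min\big\{\lfloor\ell(e)/\nu\rfloor+1,\ \Lambda\big\}.
\]
Since $\kappa$ is an integer, $\ell(f)\le\kappa\ell(e)$ implies $\ell'(f)\le\kappa\ell'(e)$. So $(G,c,\ell')$ is again an $(h,\kappa)$-routing graph. Call $e$ \emph{capped} if $\lfloor\ell(e)/\nu\rfloor+1>\Lambda$. Every path $P$ satisfies
\begin{equation}\label{eq:round}
\nu\ell'(P)\le\ell(P)+n\nu,\qquad\text{and}\qquad\ell(P)\le\nu\ell'(P)\ \text{ if $P$ has no capped edge.}
\end{equation}
In each of the following cases, $A$ is the tree that Theorem~\ref{thm:penalty} returns for $\ell'$ and the given penalties.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If all delays or all weights vanish, we apply Theorem~\ref{thm:penalty} with unit delays and zero penalties. Otherwise let $A^*$ be an optimum tree. We distinguish two cases.

\textbf{Case 1.} $\Delta$ is the spread of $\ell$. Let $\ell_0$ be the smallest positive delay. Put $\nu:=\eps\ell_0/n$ and $\Lambda:=\lceil n\Delta/\eps\rceil+1$, so that no edge is capped. Let $g_t(\tau):=0$ if $\nu\tau\le\eps\ell_0$, and $g_t(\tau):=w(t)\nu\tau$ otherwise.

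Let $P$ be a path. If $\ell(P)=0$, then $g_t(\ell'(P))=0$ by \eqref{eq:round}. Otherwise $\ell(P)\ge\ell_0$, so $\nu\ell'(P)\le(1+\eps)\ell(P)$ and $\nu\ell'(P)/(1+\eps)>\eps\ell_0$. In both cases
\[
g_t(\ell'(P))\le(1+\eps)\,w(t)\ell(P)\qquad\text{and}\qquad w(t)\ell(P)\le(1+\eps)\,g_t\!\left(\frac{\ell'(P)}{1+\eps}\right).
\]
By \eqref{eq:penalty}, the objective value of $A$ is at most $(1+\eps)^2\OPT$.

\textbf{Case 2.} $\Delta$ is the spread of $w$. We try polynomially many powers of two and keep the best tree found. So we may assume that we know a number $M\ge1$ with $\OPT\le M\le\max\{1,2\,\OPT\}$. Let $w_0$ and $w_1$ be the smallest and the largest positive weight. Put
\[
\nu:=\frac{\eps M}{n^2w_1},\qquad\Lambda:=\left\lceil\frac{4M}{\nu w_0}\right\rceil=\left\lceil\frac{4n^2\Delta}{\eps}\right\rceil,\qquad g_t(\tau):=w(t)\nu\tau .
\]
By \eqref{eq:round}, the penalties of $A^*$ exceed its delay cost by at most $n^2w_1\nu=\eps M$. Thus \eqref{eq:penalty} gives
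\begin{equation}\label{eq:case2}
c(A)+\sum_{t\in T}w(t)\,\nu\ell'(A_{[r,t]})\le(1+\eps)\big((1+\eps)\OPT+\eps M\big)\le3M.
\end{equation}
A capped edge on the path to a sink of positive weight would contribute at least $w_0\nu\Lambda\ge4M$. So there is no such edge, and by \eqref{eq:round} the left-hand side of \eqref{eq:case2} is at least the objective value of $A$. If $\OPT\ge1$, this value is at most $(1+\eps)(1+3\eps)\OPT$. If $\OPT=0$, it is an integer of size at most $(1+\eps)\eps<1$, and hence zero.

In both cases $\Lambda=\mathcal O(n^2\Delta/\eps)$, which yields the running time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Put $\nu:=\eps b/n$ and $\Lambda:=\lceil3n/\eps\rceil$. Let $g_t(\tau):=0$ if $\nu\tau\le(1+\eps)b$, and $g_t(\tau):=\infty$ otherwise. By \eqref{eq:round}, the tree $A^*$ pays no penalty. So \eqref{eq:penalty} gives $c(A)\le(1+\eps)c(A^*)$ and $\nu\ell'(A_{[r,t]})\le(1+\eps)^2b<\nu\Lambda$ for all $t\in T$. Hence these paths have no capped edge, and $\ell(A_{[r,t]})\le(1+\eps)^2b$.
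\end{proof}

\section{Conclusion}\label{sec:conclusion}

In arbitrary graphs, decoupling cost and delay turns a problem with a small constant approximation factor into one that presumably has none. We have shown that in planar, minor-free and multi-layer routing graphs the general problem can be approximated arbitrarily well in quasi-polynomial time, if the weights or the delays have quasi-polynomial spread. Hard delay bounds and arbitrary monotone penalties can be handled as well, with a slack of $1+\eps$ in the delays.

Our running time is far from practical, and we did not optimize its exponent. The main open question is whether there is a polynomial-time approximation scheme. Even a constant factor in polynomial time remains open for planar graphs.

We also do not know whether the dependence on $\Delta$ in Theorem~\ref{thm:main} can be removed. In the splitting theorem it comes from Lemma~\ref{lem:forest}, where a separator path may change its mixture of cost and delay once for every scale of delays.

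\appendix

\section{Proof of Lemma~\ref{lem:base}}\label{app:base}

\begin{proof}
We build a digraph with a source, a node $(v,\tau)$ for every $v\in V$ and $\tau\in\{0,\dots,B\}$, and a terminal $t^*$ for every $t\in S$. It has the following arcs, as far as their ends exist and their costs are finite:
\begin{itemize}
\item an arc of cost $0$ from the source to $(v,a(v))$, for each $v\in V$;
\item an arc of cost $c(e)$ from $(u,\tau)$ to $(v,\tau+N\ell(e))$, for each $\tau$ and both orientations $(u,v)$ of each edge $e$;
\item an arc of cost $g_t(\tau)$ from $(t,\tau)$ to $t^*$, for each $t\in S$ and each $\tau$.
\end{itemize}

Let $F\subseteq E$ have finite penalty. Take a shortest-path forest that realizes the arrival times $\tau_N(I,F,\cdot)$, and restrict it to the paths that lead to sinks. Placing each of its vertices at its arrival time gives an arborescence that reaches all terminals from the source and costs at most $c(F)+\pen_N(I,F)$.

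Conversely, consider an arborescence that reaches all terminals from the source. Let $F$ be the set of edges of $G$ whose arcs it uses. If it enters $t^*$ from $(t,\tau)$, then $\tau_N(I,F,t)\le\tau$. As the penalties are nondecreasing, the arborescence costs at least $c(F)+\pen_N(I,F)$.

So it suffices to find a cheapest Steiner arborescence with $|S|$ terminals in a digraph of size $(nB)^{\mathcal O(1)}$. The dynamic program of Dreyfus and Wagner \cite{DW}, which works in digraphs as well, does this in the claimed time. If no such arborescence exists, every edge set has infinite penalty and we return $E$.
\end{proof}

\end{document}
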